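# Optimal Model Averaging by the Bootstrap with Uniformly Spread Resample Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical way to average models is to select one model in each bootstrap sample and use the selection frequencies as weights. Bagging averages the selected fits instead. We determine when these methods are optimal for nested candidate models. Selection from a bootstrap sample of size $m$ targets the $(m/n)$-quantile of the optimal weight vector, so the resample size should be spread uniformly over $(0,n)$. With this choice both methods are asymptotically optimal, and no criterion has to be minimized over the weights. The result covers general convex losses, including least squares, generalized linear models and quantile regression, under heteroskedasticity and misspecification. The optimal risk may diverge arbitrarily slowly, and for many losses and designs the dimension may be as large as $o(n/\log^3 n)$. We also find the exact worst-case efficiency of other choices of resample sizes. A single size loses a factor of at least two, the usual choice $m=n$ loses an unbounded factor, and only the uniform distribution loses nothing.

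## 1. Introduction

Frequentist model averaging (MA) combines the estimators of several candidate models with weights chosen from the data. A weighting method is called asymptotically optimal if its loss is, to first order, as small as that of the best weights.

For least squares, this property is well understood. Hansen (2007) proposed Mallows model averaging (MMA), Wan et al. (2010) treated continuous weights and non-nested models, and Hansen and Racine (2012) handled heteroskedasticity by the jackknife. Peng et al. (2023) and Peng (2025, 2026) weakened the conditions and obtained oracle inequalities.

Less is known for other losses. Optimality theorems are given by Lu and Su (2015), Zhang et al. (2016), Yu et al. (2024), Wan et al. (2025), Ping et al. (2026) and Yu et al. (2026), among others. The results of this kind that we know either require the best attainable loss, summed over $n$ observations, to grow faster than $\sqrt n$, or compare losses that include the irreducible error. This leaves out the usual nonparametric regime, in which squared bias and variance balance at the order $n^{1/(2\alpha+1)}$ with $\alpha\ge1/2$.

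Bootstrap weights are older than all of these criteria. Buckland et al. (1997) weighted each model by how often it is selected in bootstrap samples. Bagging (Breiman, 1996), also called bootstrap smoothing (Efron, 2014), averages the selected bootstrap fits. Its effects were studied by Bühlmann and Yu (2002), Buja and Stuetzle (2006) and Le and Clarke (2022). To our knowledge, neither method has been shown to attain the optimal MA risk when averaging improves on selection.

Song et al. (2024) took a different route and minimized the bootstrap criterion of Shao (1996) over the weights. They proved optimality for homoskedastic linear regression, and found that bagging performed poorly in their simulations. For $m=O(n)$, their conditions make the largest dimension negligible relative to the optimal risk, so that among nested models the largest one is already optimal. They asked how the resample size should be determined theoretically, and how heteroskedasticity, generalized linear models and nonparametric regression can be treated.

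In this paper we answer these questions for selection frequencies and bagging over nested models. Let $G_n$ be the distribution function of the ratios $m/n$ used in resampling. We prove that the worst-case ratio of the loss to the optimal MA risk is asymptotically

$$
\kappa_n=1+\sup_{0<s<1}\frac{\{G_n(s)-s\}^2}{s(1-s)} .\tag{1}
$$

Uniformly spread sizes are therefore optimal. They remain optimal for general convex losses as soon as the optimal risk diverges, which removes the $\sqrt n$ requirement for nested models.

The closest earlier work concerns the geometry of nested least squares. Chen et al. (2023) expressed both stacking weights and penalized selection through one isotonic regression, and related stacking to randomized ensembles. Peng (2024) and Cui and Yang (2026) used the same structure to compare oracle risks. Our Theorem 1 restates this structure in terms of quantiles. The role of the resample size, formula (1) and the optimality theory for general losses are the contributions of the present paper.

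Section 2 introduces the models, and Section 3 describes the bootstrap weights. Section 4 proves their optimality. Section 5 shows that (1) is sharp, and Section 6 concludes. All proofs are in the Appendix.

## 2. Model Framework and Estimation

Let $(y_i,x_i)$, $i=1,\dots,n$, be independent copies of $(y,x)$, where $x\in\mathbb R^K$. Their distribution and the candidate models may change with $n$. Let $\ell(y,\eta)$ be a loss that is convex in $\eta$, with right derivative $\psi(y,\eta)$, and assume $E|\ell(y,x'\theta)|<\infty$ for all $\theta$.

The $q$th candidate model is the subspace $S_q$ of vectors supported on the first $k_q$ coordinates, where $1\le k_1<\dots<k_M=K$. Define

$$
\theta_q=\arg\min_{\theta\in S_q}E\,\ell(y,x'\theta),\qquad 
\hat\theta_q\in\arg\min_{\theta\in S_q}\sum_{i=1}^n\ell(y_i,x_i'\theta).
$$

A sample minimizer that does not exist is replaced by zero, and ties are broken in any measurable way. No model is assumed to be correct.

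For $\omega$ in the simplex $\mathcal W=\{\omega\in[0,1]^M:\sum_q\omega_q=1\}$, the MA estimator is $\hat\theta(\omega)=\sum_q\omega_q\hat\theta_q$. We measure accuracy by the out-of-sample excess loss

$$
L_n(\theta)=2n\,E\{\ell(y,x'\theta)-\ell(y,x'\theta_M)\},\qquad L_n(\omega)=L_n(\hat\theta(\omega)),
$$

where the expectation is over a new observation. This loss excludes both the irreducible error and the approximation error of the largest model. Adding either one only makes optimality easier to achieve.

Let $H$ be the Hessian of $E\,\ell(y,x'\theta)$ at $\theta_M$, and let $\Sigma=E\{\psi(y,x'\theta_M)^2xx'\}$. Write $H_q$ and $\Sigma_q$ for their leading $k_q\times k_q$ blocks. The squared bias and the variance of model $q$ are

$$
A_q=n\min_{\theta\in S_q}(\theta-\theta_M)'H(\theta-\theta_M),\qquad V_q=\operatorname{tr}(H_q^{-1}\Sigma_q).
$$

The first-order risk of the MA estimator is

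$$
R_n(\omega)=\sum_{q,r}\omega_q\omega_r\,(A_{q\vee r}+V_{q\wedge r}).\tag{2}
$$

Let $\omega^0$ minimize $R_n$ over $\mathcal W$, and put $\xi_n=R_n(\omega^0)$. Theorem 2 below confirms that $\xi_n$ is the right benchmark for the actual loss.

## 3. Bootstrap Weighting

### 3.1. Selection frequencies as weights

Fix resample sizes $m_1,\dots,m_B$. Put $\rho_b=m_b/n$ and $G_n(s)=B^{-1}\#\{b:\rho_b\le s\}$. For each $b$, independently draw $m_b$ pairs $(y_i^*,x_i^*)$ with replacement from the data. Let $\tilde\theta_{q,b}$ be the fit of model $q$ to this sample. We select the model whose bootstrap fit agrees best with the original data:

$$
\hat q_b\in\arg\min_q\sum_{i=1}^n\ell(y_i,x_i'\tilde\theta_{q,b}).\tag{3}
$$

We also consider the traditional rule, which applies AIC within the bootstrap sample:

$$
\hat q_b\in\arg\min_q\Big\{\sum_{i=1}^{m_b}\ell(y_i^*,x_i^{*\prime}\tilde\theta_{q,b})+k_q\Big\}.\tag{4}
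$$

The weights and the bagged estimator are

$$
\hat\omega_q=\frac{\#\{b:\hat q_b=q\}}{B},\qquad
\tilde\theta=\frac1B\sum_{b=1}^B\tilde\theta_{\hat q_b,b}\,1\big(\|\tilde\theta_{\hat q_b,b}\|\le1/\epsilon_n\big).
$$

Here $\epsilon_n\to0$ slowly. The indicator only guards against rare degenerate resamples.

Up to terms and positive factors that do not depend on $q$, both criteria turn out to approximate

$$
\Gamma_\rho(q)=\rho A_q+(1-\rho)V_q,\qquad \rho=m_b/n.\tag{5}
$$

The resample size thus sets the relative price of bias and variance.

### 3.2. Implementation of the bootstrap weights

**Algorithm 1.**

1. Choose $B$ and $\epsilon_n$, and put $m_0=\lceil\epsilon_nn\rceil$.
2. For $b=1,\dots,B$, let $m_b$ be the integer in $[m_0,n-m_0]$ nearest to $\lceil n(2b-1)/(2B)\rceil$.
3. For each $b$, draw a bootstrap sample of size $m_b$, fit the candidate models, and select $\hat q_b$ by (3).
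4. Return $\hat\theta(\hat\omega)$ or $\tilde\theta$.

**Remark 1.** For squared loss, the bootstrap expectation of the sum in (3) is proportional to the criterion of Shao (1996). Comparing bootstrap fits on the original sample is also the idea of bumping (Tibshirani and Knight, 1999). Rule (3) needs no penalty and no estimate of a variance, a density or a Hessian.

### 3.3. Relationship with MMA

A weight vector can be viewed as a probability distribution on the ordered set of models.

**Theorem 1.** *Let $A_q$ and $V_q$ be any real numbers such that $A_q-V_q$ is nonincreasing in $q$, and let $\omega^0$ minimize (2) over $\mathcal W$. For every $\rho\in(0,1)$, the quantile*

$$
q_\rho=\min\{q:\omega_1^0+\dots+\omega_q^0>\rho\}
$$

*minimizes $\Gamma_\rho$. Hence $q_\rho$ has distribution $\omega^0$ when $\rho$ is uniform on $(0,1)$.*

*Proof.* See the Appendix.

By Theorem 1, Algorithm 1 approximates inverse transform sampling from the optimal weights. The best single model is their median, which corresponds to $m=n/2$.

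The theorem also gives an exact finite-sample identity for least squares. Let $\mathrm{RSS}_q$ be the residual sum of squares of model $q$, and take $A_q=\mathrm{RSS}_q+\sigma^2k_q$ and $V_q=\sigma^2k_q$. Then (2) is the MMA criterion, and

$$
\Gamma_{m/n}(q)/m=\mathrm{RSS}_q/n+\sigma^2k_q/m
$$

is the leading part of Shao's criterion. So MMA is the average of the models that this criterion selects as $m$ ranges uniformly over $(0,n)$.

## 4. Theoretical Properties

This section establishes asymptotic optimality. Probabilities refer to the data and the resampling together. The constants $C_0$ and $C_1$ below do not depend on $n$.

**Condition (C.1).** The minimizers $\theta_q$ exist. Almost surely, $\|x\|_\infty\le C_0$ and $\max_q|x'\theta_q|\le C_0$. The eigenvalues of $E(xx')$ lie in $[1/C_0,C_0]$.

**Condition (C.2).** The following hold almost surely for $\eta,\eta'\in[-C_0-1,C_0+1]$.

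- (a) The derivative of $\eta\mapsto E\{\psi(y,\eta)\mid x\}$ exists, lies in $[1/C_1,C_1]$, and is $C_1$-Lipschitz.
- (b) $E\{\psi(y,\eta)^2\mid x\}\ge1/C_1$ and $E\{\psi(y,\eta)^4\mid x\}\le C_1$.
- (c) $|\psi(y,\eta)-\psi(y,\eta')|\le C_1$.

Say that $\psi$ has linear growth if $|\psi(y,\eta)-\psi(y,\eta')|\le C_1(1+|\eta-\eta'|)$ for all real $\eta,\eta'$. Define

$$
\zeta_n=\log^3n+\begin{cases}\sup_{\|v\|=1}E(x'v)^4&\text{if $\psi$ has linear growth},\\ K&\text{otherwise.}\end{cases}
$$

**Condition (C.3).** $1/\xi_n+K\zeta_n/n\le\Delta_n$ for some sequence $\Delta_n\to0$.

**Condition (C.4).** $\epsilon_n\le\rho_b\le1-\epsilon_n$ for all $b$, where $\epsilon_n\to0$ and $\log\epsilon_n/\log\Delta_n\to0$.

**Condition (C.5).** $\#\{q:A_q>t_n\xi_n\}=o(\xi_n)$ for every sequence $t_n\to\infty$.

Condition (C.1) is a random-design version of the boundedness conditions in Song et al. (2024). Condition (C.2) always holds for logistic and probit regression. It holds for least squares and Poisson regression when $E(y^4\mid x)$ is bounded and $\operatorname{Var}(y\mid x)$ is bounded away from zero. It holds for quantile regression when the conditional density is Lipschitz, bounded, and bounded away from zero on the stated interval.

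Condition (C.3) lets $\xi_n$ diverge at any rate and puts no separate restriction on $M$. If $\psi$ has linear growth and the fourth moments in $\zeta_n$ are bounded, it allows $K=o(n/\log^3n)$. In all cases, including Poisson regression and trigonometric series, it allows $K=o(\sqrt n)$.

Condition (C.4) excludes only extreme sizes. For example, $\epsilon_n=1/\log n$ is allowed whenever $\Delta_n$ decays polynomially.

Condition (C.5) is used only for comparison with weights that may depend on the realized loss. It holds if $M=o(\xi_n)$. It also holds under polynomial decay, where $A_q\le Cnk_q^{-2\alpha}$ and $\xi_n\asymp n^{1/(2\alpha+1)}$.

**Theorem 2.** *Under Conditions (C.1)–(C.3), every nonrandom sequence $\omega_n\in\mathcal W$ satisfies $L_n(\omega_n)\ge\{1-o_p(1)\}\xi_n$. If (C.5) also holds, then $\inf_{\omega\in\mathcal W}L_n(\omega)\ge\{1-o_p(1)\}\xi_n$.*

*Proof.* See the Appendix.

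The next theorem is our main result. The number $B$ of resamples may be fixed or may grow at any rate.

**Theorem 3.** *Suppose that Conditions (C.1)–(C.4) hold and that rule (3) is used. Then*

$$
L_n(\hat\omega)\le\{1+o_p(1)\}\,\kappa_n\,\xi_n .
$$

*The same bound holds for $L_n(\tilde\theta)$ if $B^{-2}\sum_b\{\rho_b(1-\rho_b)\}^{-1}\to0$. Both statements also hold for rule (4) if $\max_q|V_q/k_q-1|\le\Delta_n$.*

*Proof.* See the Appendix.

The extra condition for AIC is an approximate information equality. It holds exactly when $\ell$ is a negative log-likelihood and the largest model is correct. Rule (3) does not need it.

**Corollary 1.** *Under Conditions (C.1)–(C.4), Algorithm 1 satisfies*

$$
L_n(\hat\omega)\le\Big\{\frac{2B}{2B-1}+o_p(1)\Big\}\xi_n .
$$

*If $B\to\infty$, then $L_n(\hat\omega)$ and $L_n(\tilde\theta)$ are both at most $\{1+o_p(1)\}L_n(\omega_n)$ for every nonrandom sequence $\omega_n\in\mathcal W$. If (C.5) holds as well, then*

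$$
\frac{L_n(\hat\omega)}{\inf_{\omega\in\mathcal W}L_n(\omega)}\xrightarrow{p}1,
\qquad
\frac{L_n(\tilde\theta)}{\inf_{\omega\in\mathcal W}L_n(\omega)}\le1+o_p(1).
$$

*Proof.* See the Appendix.

In the limit, fifty resamples bring the frequency weights within about one percent of the optimal risk, however many candidate models there are.

## 5. Optimal Resample Sizes

We now show that the factor $\kappa_n$ cannot be improved, even in the simplest regression problem.

**Theorem 4.** *Let $\epsilon_n\to0$ with $\epsilon_n=n^{-o(1)}$, and take any resample sizes with $\epsilon_n\le\rho_b\le1-\epsilon_n$. There is a sequence of homoskedastic Gaussian linear regressions, with two candidate models and satisfying (C.1)–(C.5), in which $L_n(\omega^0)/\xi_n\to1$ in probability and*

$$
\min\{L_n(\hat\omega),L_n(\tilde\theta)\}\ge\{1-o_p(1)\}\,\kappa_n\,\xi_n
$$

*under either selection rule. If instead $m_b=n$ for all $b$, so that (C.4) fails, the other statements hold with $\kappa_n$ replaced by $1/\epsilon_n\to\infty$.*

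*Proof.* See the Appendix.

Theorems 3 and 4 show that, within the range of sizes considered, the frequency weights are optimal in all problems if and only if $\kappa_n\to1$. Since $\sup_s|G_n(s)-s|\le(\kappa_n-1)^{1/2}/2$, this forces the sizes to be asymptotically uniform.

Algorithm 1 is also the best design for each fixed $B$. Indeed, $G_n$ takes values in multiples of $1/B$, so $|G_n(s)-s|\ge s$ at $s=1/(2B)$. This gives $\kappa_n\ge2B/(2B-1)$. Table 1 collects the main cases.

**Table 1.** Worst-case limit of $L_n(\hat\omega)/\xi_n$.

| Resample sizes | Ratio |
|---|---|
| $m=n$ | $\infty$ |
| $m/n\to\rho\in(0,1)$ | $\max\{1/\rho,\ 1/(1-\rho)\}$ |
| $m=n/2$, the best single size | $2$ |
| Algorithm 1 with fixed $B$ | $2B/(2B-1)$ |
| Algorithm 1 with $B\to\infty$ | $1$ |

The first row can be read from (5): at $m=n$, the criterion puts no price on variance. This is consistent with the poor performance of bagging reported by Song et al. (2024).

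## 6. Conclusion

For nested models, each resample size targets one quantile of the optimal weights. Spreading the sizes uniformly recovers the whole weight vector and makes selection frequencies and bagging asymptotically optimal. Formula (1) gives the exact cost of other choices.

Some limitations remain. Nesting matters: for two disjoint blocks of equal dimension and slightly different signal strength, $\Gamma_\rho$ prefers the same block for every $\rho$, although averaging nearly halves the risk. Our results are first-order statements in probability, and we have not studied finite-sample behavior numerically. Dependent data, dimensions proportional to $n$, and inference after averaging are left for future work.

## Appendix. Proofs of Lemmas and Theorems

We omit the subscript $n$ from $R_n,\xi_n,\kappa_n,G_n,\zeta_n,\Delta_n$ and $\epsilon_n$.

### A.1. The quantile property

**Proof of Theorem 1.** For $j=2,\dots,M$, put

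$$
a_j=A_{j-1}-A_j,\qquad \nu_j=V_j-V_{j-1},\qquad d_j=a_j+\nu_j\ge0 .
$$

Let $\Omega_j=\sum_{q<j}\omega_q$ and $s_j=\sum_{q<j}\omega_q^0$. Then

$$
R(\omega)=A_M+V_1+\sum_j\{a_j\Omega_j^2+\nu_j(1-\Omega_j)^2\}.\tag{A.1}
$$

Define $D$ on $\{1,\dots,M\}$ by $D(j)-D(j-1)=\nu_j-d_js_j$ and $\min_qD(q)=0$. The linear term in the expansion of (A.1) about $\omega^0$ is $2\sum_q(\omega_q-\omega_q^0)D(q)$. It must be nonnegative on $\mathcal W$, so $D$ vanishes on the support of $\omega^0$. Hence

$$
R(\omega)=R(\omega^0)+2\sum_q\omega_qD(q)+\sum_jd_j(\Omega_j-s_j)^2.\tag{A.2}
$$

Next,

$$
\Gamma_\rho(j)-\Gamma_\rho(j-1)=D(j)-D(j-1)+d_j(s_j-\rho).
$$

The index $q_\rho$ is in the support of $\omega^0$, and $q_\rho<j$ if and only if $\rho<s_j$. Summing the increments gives

$$
\Gamma_\rho(q)-\Gamma_\rho(q_\rho)=D(q)+\sum_jd_j|s_j-\rho|\,\big|1(q<j)-1(\rho<s_j)\big|\ge0.\tag{A.3}
$$

This proves the theorem. ∎

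From now on $A_q$ and $V_q$ are as in Section 2, so $a_j,\nu_j\ge0$. By (2), for every $q$ and $\omega$,

$$
R(\omega)\ge\Big(\sum_{r\le q}\omega_r\Big)^2A_q+\Big(\sum_{r\ge q}\omega_r\Big)^2V_q.\tag{A.4}
$$

In particular $A_{q_{1/2}}+V_{q_{1/2}}\le4\xi$, and so $\min_q\Gamma_\rho(q)\le4\xi$ for all $\rho$.

**Lemma 1.** *Let $\epsilon\le1/4$ and $\epsilon\le\rho_b\le1-\epsilon$. Suppose that $\Gamma_{\rho_b}(q_b)\le\min_q\Gamma_{\rho_b}(q)+\epsilon^4\xi$ for each $b$. Then the frequency vector $\omega$ of $q_1,\dots,q_B$ satisfies $R(\omega)\le(1+C\epsilon)\kappa\xi$ for an absolute constant $C$.*

*Proof.* Substituting $\nu_j=d_js_j+D(j)-D(j-1)$ in (A.1) gives

$$
\xi=A_M+V_1+\sum_jd_js_j(1-s_j)-D(1)-D(M).
$$

Up to the first support point of $\omega^0$, the increments of $D$ are $\nu_j\ge0$. After the last one they are $-a_j\le0$. Thus $D(1)=D(M)=0$, and

$$
\sum_jd_js_j(1-s_j)\le\xi.\tag{A.5}
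$$

Put $\chi_{bj}=1(q_b<j)$ if $|s_j-\rho_b|\le\epsilon^2$, and $\chi_{bj}=1(\rho_b<s_j)$ otherwise. By (A.3),

$$
D(q_b)\le\epsilon^4\xi,\qquad \sum_jd_j\{1(q_b<j)-\chi_{bj}\}^2\le\epsilon^2\xi.
$$

Let $\bar\chi_j=B^{-1}\sum_b\chi_{bj}$. If no $\rho_b$ is within $\epsilon^2$ of $s_j$, then $\bar\chi_j=G(s_j)$. Otherwise $s_j(1-s_j)\ge\epsilon/2$ and $G((s_j-\epsilon^2)-)\le\bar\chi_j\le G(s_j+\epsilon^2)$, so (1) yields

$$
|\bar\chi_j-s_j|\le\epsilon^2+\sqrt{\kappa-1}\,\{s_j(1-s_j)+\epsilon^2\}^{1/2}.
$$

In both cases,

$$
|\bar\chi_j-s_j|\le\{\epsilon+(1+\epsilon)\sqrt{\kappa-1}\}\sqrt{s_j(1-s_j)}.
$$

Since $\Omega_j=B^{-1}\sum_b1(q_b<j)$, the triangle inequality, (A.2) and (A.5) give

$$
R(\omega)\le\xi\big[1+2\epsilon^4+\{2\epsilon+(1+\epsilon)\sqrt{\kappa-1}\}^2\big]\le(1+C\epsilon)\kappa\xi.\qquad∎
$$

### A.2. Expansions for one resample

Below, $C$ denotes constants depending only on $C_0$ and $C_1$, and $n$ is large. We write $a\lesssim b$ if $a\le C\epsilon^{-j}b$ for an absolute constant $j$. By (C.4), $\epsilon^{-j}\Delta^\tau\to0$ for every fixed $j$ and $\tau>0$. Where (C.4) is not assumed, take $\epsilon=1/\log(1/\Delta)$.

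A lower triangular change of the regressors makes $H=I$ and preserves the models. Let $P_{(k)}$ be the projection on the first $k$ coordinates, and let $P_q=P_{(k_q)}$. After this change,

- the eigenvalues of $E(xx')$ and $\Sigma$ lie in $[1/C,C]$;
- $\|P_{(k)}x\|^2\le Ck$ and $\|\theta_q\|\le C$;
- $E(x'v)^4\le C\zeta\|v\|^4$ and $\zeta\le C(K+\log^3n)$.

We use the local parameter $v=\sqrt n(\theta-\theta_M)$ and regard $L_n$ as a function of $v$. Model $q$ becomes $\beta_q+S_q$, where $\beta_q=-\sqrt n(I-P_q)\theta_M$. Then $A_q=\|\beta_q\|^2$ and $V_q=\operatorname{tr}(P_q\Sigma)\asymp k_q$.

Let $e_i=\psi(y_i,x_i'\theta_M)$, so that $E(e_ix_i)=0$, and let

$$
r_i(u)=\int_0^u\{\psi(y_i,x_i'\theta_M+s)-e_i\}\,ds .
$$

For $c\in\mathbb R^n$, and with $u_i=x_i'v/\sqrt n$, define

$$
g_c=-\frac1{\sqrt n}\sum_ic_ie_ix_i,\qquad Q_c(v)=2\sum_ic_ir_i(u_i),\qquad F_c(v)=Q_c(v)-2g_c'v .
$$

Thus $F_c$ is twice the $c$-weighted sample loss, centered at $v=0$. Put $\sigma_c^2=n^{-1}\sum_ic_i^2$. We write $c=1$ for unit weights and $g=g_1$. Note that $L_n(v)=EQ_1(v)$.

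Call a pair $(\Lambda,\delta)$ *admissible* if

$$
1/\Lambda+\zeta\Lambda/n\le\delta^{24}\qquad\text{and}\qquad\delta\le\Delta^{1/400}.
$$

In Lemmas 2–4 the pair is admissible and $k=\lfloor\min(\Lambda,K)\rfloor$. An event is called *likely* if its complement has probability $\lesssim\delta^{-4}/\Lambda$.

**Lemma 2.** *Let $c$ be nonrandom, with $\sigma_c^2\lesssim1$ and $\max_i|c_i|\lesssim\log n$, and let $0<\Lambda'\le\Lambda$. The following bounds hold on a likely event.*

- *(a) $\big|\|P_{(j)}g_c\|^2-\sigma_c^2\operatorname{tr}(P_{(j)}\Sigma)\big|\lesssim\delta\Lambda$ for all $j\le k$.*
- *(b) $|g_c'\beta_q|\lesssim\delta\sqrt{\Lambda\Lambda'}$ for all $q$ with $k_q\le\Lambda$ and $A_q\le\Lambda'$.*

*Proof.* For independent centered vectors $Z_i$,

$$
\operatorname{Var}\Big\|\sum_iZ_i\Big\|^2\le\sum_iE\|Z_i\|^4+2\operatorname{tr}\Big\{\Big(\sum_iEZ_iZ_i'\Big)^2\Big\}.
$$

Hence $\operatorname{Var}\|P_{(j)}g_c\|^2\lesssim j^2\log^2n/n+j\lesssim\Lambda$. Apply Chebyshev's inequality at $j=k$ and at the multiples of $\lceil\delta\Lambda\rceil$ below $k$. There are at most $2/\delta$ such points. Both terms in (a) are nondecreasing in $j$, and the second has increments $\lesssim1$. This gives (a).

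For (b), divide the models into at most $2\delta^{-2}$ groups, within each of which $A_q$ varies by at most $\delta^2\Lambda'$. Since $\operatorname{Var}(g_c'\beta_q)\lesssim\Lambda'$, Chebyshev's inequality gives (b) for one representative of each group on a likely event. Within a group, $\beta_q-\beta_r$ is supported on the first $k$ coordinates and has squared norm $|A_q-A_r|\le\delta^2\Lambda'$. Part (a) and the Cauchy–Schwarz inequality complete the proof. ∎

The next proof uses three standard results.

- **Symmetrization and contraction** (Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12). Let $\varphi_i$ be determined by the $i$th observation, vanish at zero and be $\lambda_i$-Lipschitz. With independent random signs $\varepsilon_i$,
$$E\sup_v\Big|\sum_ic_i\{\varphi_i(u_i)-E\varphi_i(u_i)\}\Big|\le4E\sup_v\Big|\sum_i\varepsilon_ic_i\lambda_iu_i\Big|.$$
- **The Efron–Stein inequality** (Boucheron et al., 2013, Theorem 3.1). If $Z^{(i)}$ is $Z$ with the $i$th observation replaced by an independent copy, then $\operatorname{Var}Z\le\sum_iE(Z-Z^{(i)})_+^2$.
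- **The matrix Chernoff inequality** (Tropp, 2015, Theorem 5.1.1). Let $X$ be a sum of independent positive semidefinite $d\times d$ matrices of norm at most $L$, and let $\mu=\|EX\|$. Then $E\|X\|\le2\mu+L\log d$. For $0\le s\le1$, also $P\{\|X\|\ge(1+s)\mu\}\le d\exp\{-s^2\mu/(3L)\}$.

**Lemma 3.** *Let $c$ be as in Lemma 2, with $c_i\ge0$ and $\sum_ic_i=n$. Let $\mathcal S$ be the span of $\theta_M$ and the first $k$ coordinate vectors, and let $\mathcal V=\{v\in\mathcal S:\|v\|^2\le\Lambda/\epsilon^2\}$. On a likely event,*

$$
\sup_{v\in\mathcal V}\big|Q_c(v)-\|v\|^2\big|\lesssim\delta^2\Lambda .
$$

*Moreover, $|L_n(v)-\|v\|^2|\lesssim\delta^2\Lambda$ for every $v\in\mathbb R^K$ with $\|v\|^2\le\Lambda/\epsilon^2$.*

*Proof.* **Step 1: a deviation bound.** Suppose that $\varphi_i$ is as in the contraction inequality, with $\lambda_i\le C$ and $E(\lambda_i^2\mid x_i)\le C\tau^2$. Put

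$$
Z=\sup_{\mathcal V}\Big|\sum_ic_i\{\varphi_i(u_i)-E\varphi_i(u_i)\}\Big| .
$$

Since $\dim\mathcal S\le\Lambda+1$, contraction and the Cauchy–Schwarz inequality give $EZ\lesssim\tau\Lambda$. Evaluating $Z^{(i)}$ at the maximizer of $Z$ in the Efron–Stein inequality gives

$$
\operatorname{Var}Z\lesssim\Lambda\Big(\sigma_c^2+E\Big\|\frac1n\sum_ic_i^2x_ix_i'\Big\|\Big)\lesssim\Lambda\Big(1+\frac{K\log^3n}{n}\Big)\lesssim\Lambda ,
$$

where the second step is the matrix Chernoff inequality. So if $\tau\ge\delta^2$, then $Z\lesssim\tau\Lambda$ on a likely event.

**Step 2: the truncated loss.** Write $[u]_s$ for $u$ truncated to $[-s,s]$. For $\|v\|^2\le\Lambda/\epsilon^2$,

$$
nEu_i^4\lesssim\delta^{24}\Lambda,\qquad nE(u_i^2-[u_i]_s^2)\lesssim\delta^{24}\Lambda/s^2.\tag{A.6}
$$

Put $t=\delta^4$ and $\varphi_i(u)=2r_i([u]_t)$. This function is Lipschitz with constant

$$
\lambda_i=2\{\psi(y_i,x_i'\theta_M+t)-\psi(y_i,x_i'\theta_M-t)\}.
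$$

By (C.2), $\lambda_i\le C$ and $E(\lambda_i^2\mid x_i)\le CE(\lambda_i\mid x_i)\le Ct$. Condition (C.2)(a), the normalization $H=I$ and (A.6) give $|nE\varphi_i(u_i)-\|v\|^2|\lesssim t\Lambda$. Step 1 with $\tau=\delta^2$ now proves both assertions for the truncated loss.

**Step 3: removing the truncation.** If $\psi$ does not have linear growth, then $\zeta\ge K$ and $u_i^2\lesssim K\Lambda/n\le\delta^{24}$. The truncation is then inactive.

Under linear growth,

$$
0\le r_i(u)-r_i([u]_t)\le Ct^{-1}(u^2-[u]_t^2).
$$

With (A.6), this proves the assertion about $L_n$. For $Q_c$, it suffices to show that $\sum_ic_i(u_i^2-[u_i]_t^2)\lesssim t^2\Lambda$ uniformly on $\mathcal V$.

Put $\Psi(u)=u^2-[u]_{t^2}^2$. If $|u+\bar u|>t$, then $\max(|u|,|\bar u|)>t/2\ge2t^2$. Consequently, for all $u$ and $\bar u$,

$$
(u+\bar u)^2-[u+\bar u]_t^2\le6\Psi(u)+6\Psi(\bar u).
$$

We may therefore bound $\sum_ic_i\Psi(u_i)$ separately for the components $P_{(k)}v$ and $v-P_{(k)}v$.

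For $v$ supported on the first $k$ coordinates, write

$$
\sum_ic_i\Psi(u_i)=\Big(\sum_ic_iu_i^2-nEu_1^2\Big)+nE\Psi(u_1)+\Big(nE[u_1]_{t^2}^2-\sum_ic_i[u_i]_{t^2}^2\Big).
$$

For the first term, apply the matrix Chernoff inequality to the whitened first $k$ regressors, with $s=t^2$ and $L\lesssim k\log n/n\le\delta^{24}/\log^2n$. This term is $\lesssim t^2\Lambda$ uniformly, except with probability at most $ne^{-\log^2n}$. The second term is $\lesssim t^2\Lambda$ by (A.6). The third is $\lesssim t^2\Lambda$ uniformly on a likely event, by Step 1 with $\varphi_i(u)=t^{-2}[u]_{t^2}^2$ and $\tau=1$.

The remaining component is a multiple of one fixed vector, and $\sum_ic_i\Psi(u_i)$ is largest at the longest multiple. There its mean is $\lesssim t^2\Lambda$ and its variance is $\lesssim\delta^{24}\Lambda$, by (A.6). Chebyshev's inequality completes the proof. ∎

Now consider one bootstrap sample of size $m=\rho n$. Let $\pi_i$ be the number of times that observation $i$ is drawn, and put $c_i=\pi_i/\rho$. In local coordinates, the original fit $\hat v_q$ minimizes $F_1$ over model $q$, and the bootstrap fit $\tilde v_q$ minimizes $F_c$. Rules (3) and (4) minimize, respectively,

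$$
\operatorname{crit}(q)=F_1(\tilde v_q)\qquad\text{and}\qquad\operatorname{crit}(q)=F_c(\tilde v_q)+2k_q/\rho .
$$

For rule (4) we assume $\max_q|V_q/k_q-1|\le\Delta$. Put $N_q=\max(A_q,k_q)$ and $z_q=\beta_q+P_qg$.

**Lemma 4.** *Let $\epsilon\le\rho\le1$. There is a likely event on which the conclusions of Lemma 2 hold for the weights $1$, $c$ and $c-1$ with $\Lambda'=\Lambda$, and on which the following hold.*

- *(a) If $N_q\le\Lambda$, then $\|\hat v_q-z_q\|+\|\tilde v_q-z_q-P_qg_{c-1}\|\lesssim\delta\sqrt\Lambda$ and $\|\hat v_q\|+\|\tilde v_q\|\lesssim\sqrt\Lambda$.*
- *(b) If $N_q\le\Lambda$, then $|\rho\operatorname{crit}(q)-\Gamma_\rho(q)|\lesssim(\delta+\Delta)\Lambda$.*
- *(c) If $N_q>\Lambda\ge K\Delta^{-1/4}$, then $\operatorname{crit}(q)\ge\Lambda/2$.*

*Proof.* We have $P(\pi_i\ge j)\le1/j!$, so $\max_i\pi_i\le\log n$ except with probability at most $1/n$. Also, $\sum_i\pi_i^2$ equals $m$ plus twice the number of coinciding pairs of draws. These coincidences are pairwise independent and have probability $1/n$. Thus $E\sigma_c^2=1+1/\rho-1/m$ and $\operatorname{Var}\sigma_c^2\lesssim1/n$. On a likely event, therefore,

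$$
\sigma_{c-1}^2=\sigma_c^2-1=1/\rho+O(\delta).
$$

The counts are independent of the data, so we may condition on them and apply Lemmas 2 and 3.

(a) Put $z=\beta_q+P_qg_c$. Then $z\in\mathcal S$ and $\|z\|^2\le C\Lambda/\epsilon$. On the part of model $q$ inside $\mathcal V$, the function $F_c(v)$ equals $\|v-z\|^2$ plus a constant, up to an error $\lesssim\delta^2\Lambda$. Hence $F_c>F_c(z)$ on a sphere about $z$, within the model, whose radius is $\lesssim\delta\sqrt\Lambda$. By convexity, minimizers exist and all lie inside this sphere, as in Hjort and Pollard (1993). The same argument applies to $F_1$.

(b) By (a) and Lemma 3, up to errors $\lesssim\delta\Lambda$,

$$
\begin{aligned}
F_1(\tilde v_q)&=A_q+\|P_qg_{c-1}\|^2-\|P_qg\|^2-2g'\beta_q,\\
F_c(\tilde v_q)&=A_q-\|P_qg_c\|^2-2g_c'\beta_q .
\end{aligned}
$$

By Lemma 2, these equal $A_q+(1/\rho-1)V_q$ and $A_q-(1+1/\rho)V_q$, with errors of the same order. This proves (b) for both rules.

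(c) Here $\mathcal S=\mathbb R^K$, and $\|g\|^2+\|g_c\|^2\lesssim K+\delta\Lambda$. So $F_1$ and $F_c$ are at least $\Lambda/2$ on the sphere $\|v\|^2=\Lambda$. They are convex and vanish at zero, so the same bound holds outside the sphere. Finally, $\|\tilde v_q\|^2\ge A_q>\Lambda$. ∎

### A.3. Scales and severely biased models

Put $\Lambda_l=2^l\xi\Delta^{-1/50}$ for $l=0,\dots,\bar l$, where $\bar l$ is the last index with $\Lambda_l\le\Delta^{1/2}n/\zeta$. This range is nonempty, because $\xi\le V_M\le CK\le C\Delta n/\zeta$. Moreover $\Lambda_{\bar l}\ge K\Delta^{-1/2}/2$. Define

$$
\delta_l=(1/\Lambda_l+\zeta\Lambda_l/n)^{1/24},\qquad p_l=\delta_l^{-4}/\Lambda_l .
$$

The pairs $(\Lambda_l,\delta_l)$ are admissible, and

$$
\sum_l\delta_l\le C\Delta^{1/48},\qquad \delta_0\Lambda_0\le C\Delta^{1/50}\xi,\qquad p_l\le\Lambda_l^{-5/6},\qquad \sqrt n\,p_{\bar l}\le C\Delta^{5/12}\sqrt\xi .\tag{A.7}
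$$

For the last bound, note that $\zeta^2/n\le C\Delta$. If $K\ge\log^3n$, this follows from $\zeta\le CK$. Otherwise it follows from $\zeta\le C\log^3n$ and $\Delta\ge1/\xi\ge1/(C\log^3n)$. Hence $\sqrt n\,p_{\bar l}\le C\Delta^{-7/12}\zeta/\sqrt n\le C\Delta^{-1/12}$, and we use $\xi\ge1/\Delta$.

Let $\bar q$ be the number of models with $A_q>\Lambda_0$. These are the first $\bar q$ models. They precede $q_{1/2}$, so $\bar q\le k_{\bar q}\le C\xi$ when $\bar q\ge1$. Put $v_q=\sqrt n(\theta_q-\theta_M)$.

**Lemma 5.** *There is an event $\mathcal D$, with probability tending to one, on which the following hold.*

- *(a) Lemma 2 for $c=1$ with $\Lambda'=\Lambda_0$, and Lemma 4(a) for the original fits, hold at every scale $(\Lambda_l,\delta_l)$.*
- *(b) $\max_{q\le\bar q}\|\hat v_q-v_q\|^2=o(\Lambda_0)$.*
- *(c) $\max_{q\le M}\|\hat v_q\|\le C\sqrt n$.*

*Proof.* Part (a) follows from $\sum_lp_l\le C\xi^{-5/6}$.

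For (b), fix $q\le\bar q$ and regard model $q$ as the largest model. The assumptions used in Lemmas 2–4 remain valid with the same constants. Apply Lemmas 2(a) and 4(a) with $\Lambda=\Lambda_0$ and $\delta=\Delta^{1/400}$. This gives $\|\hat v_q-v_q\|^2\lesssim k_q+\delta\Lambda_0$. The failure probability, summed over $q\le\bar q$, is $\lesssim\xi\delta^{-4}/\Lambda_0=\Delta^{1/100}$.

Part (c) follows from (b) for $q\le\bar q$. For $q>\bar q$ it follows from (a), because $N_q\le\max(\Lambda_0,K)\le\Lambda_{\bar l}$. ∎

Write $\hat v(\omega)=\sum_q\omega_q\hat v_q$ and $z(\omega)=\sum_q\omega_qz_q$. Since the models are nested,

$$
\|z(\omega)\|^2-R(\omega)=\sum_{q,r}\omega_q\omega_r\big\{\|P_{q\wedge r}g\|^2-V_{q\wedge r}+g'(\beta_{q\wedge r}-\beta_{q\vee r})\big\}.\tag{A.8}
$$

On $\mathcal D$, uniformly over weights supported on $\{q:N_q\le\Lambda_0\}$, it follows that

$$
\|\hat v(\omega)-z(\omega)\|=o(\sqrt\xi),\qquad \|z(\omega)\|^2=R(\omega)+o(\xi).\tag{A.9}
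$$

### A.4. Proofs of the main results

**Proof of Theorem 2.** We work on $\mathcal D$. Given $\omega$, let $\bar\omega$ be obtained by moving all weight on models $q\le\bar q$ to model $\bar q$. If $\bar q=0$, take $\bar\omega=\omega$ and omit the terms involving $\bar q$. Put $\bar R=R(\bar\omega)\ge\xi$.

By (A.4), $\bar\omega_{\bar q}^2A_{\bar q}\le\bar R$. Also by (A.4), for $l\ge1$ the models with $\Lambda_{l-1}<k_q\le\Lambda_l$ have total weight at most $C\sqrt{\bar R/\Lambda_l}$.

Let $w=\sum_{q\le\bar q}\omega_q(v_q-\beta_{\bar q})$, which lies in $S_{\bar q}$. Then

$$
\hat v(\omega)-z(\bar\omega)-w=\sum_{q\le\bar q}\omega_q(\hat v_q-v_q-P_{\bar q}g)+\sum_{q>\bar q}\omega_q(\hat v_q-z_q).
$$

The first sum has norm at most $\sqrt{\bar R/\Lambda_0}\cdot o(\sqrt{\Lambda_0})$. The second has norm $\lesssim\delta_0\sqrt{\Lambda_0}+\sqrt{\bar R}\sum_l\delta_l$. By (A.7), both are $o(\sqrt{\bar R})$, uniformly in $\omega$.

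Next apply (A.8) to $\bar\omega$. For all $q$,

$$
\big|\|P_qg\|^2-V_q\big|\lesssim\delta_0\Lambda_0+\Delta^{1/48}V_q,
$$

so these terms contribute $o(\bar R)$. The other terms contribute at most $2\sum_q\bar\omega_q|g'\beta_q|$. Since $g'\beta_{\bar q}=O_p(\sqrt{A_{\bar q}})$, the term $q=\bar q$ is $O_p(\sqrt{\bar R})$. By Lemma 2(b), the sum of the remaining terms is

$$
\lesssim\delta_0\Lambda_0+\sqrt{\bar R\Lambda_0}\sum_l\delta_l\lesssim(\Delta^{1/50}+\Delta^{1/48-1/100})\bar R .
$$

Thus $\|z(\bar\omega)\|^2=\{1+o_p(1)\}\bar R$, uniformly in $\omega$.

Let $U\subset S_{\bar q}$ be a nonrandom subspace containing $w$, with orthogonal projection $P_U$. Then $P_Uz(\bar\omega)=P_Ug$, and so

$$
\|z(\bar\omega)+w\|^2\ge\|z(\bar\omega)\|^2-\|P_Ug\|^2,\qquad E\|P_Ug\|^2\le C\dim U .
$$

For nonrandom $\omega$, take $U$ to be the span of $w$. Under (C.5), take $U$ to be the span of all $v_q-\beta_{\bar q}$ with $q\le\bar q$. This space serves for every $\omega$ and has dimension at most $\bar q=o(\xi)$. In the respective cases we obtain $\|\hat v(\omega)\|^2\ge\{1-o_p(1)\}\xi$ for the given weights, and uniformly over $\mathcal W$.

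Finally, Lemma 3 at scale $\Lambda_0$ and convexity give $L_n(v)\ge\min(\|v\|^2,\xi)-o(\xi)$ for all $v$. ∎

**Proof of Theorem 3.** **Step 1: locating the selected model.** Let $E_{b,l}$ be the event of Lemma 4 for resample $b$ at scale $(\Lambda_l,\delta_l)$. Let $l_b$ be the smallest $l$ such that $E_{b,l},\dots,E_{b,\bar l}$ all hold, and set $l_b=\bar l+1$ if $E_{b,\bar l}$ fails. Then $P(l_b=l+1)\lesssim p_l$.

By (C.4), $\Gamma_{\rho_b}(q)\ge\epsilon N_q/C$ for every $q$. Since $\Gamma_{\rho_b}(q_{\rho_b})\le4\xi=o(\epsilon\Lambda_0)$, the model $q_{\rho_b}$ has $N_q\le\Lambda_0$. On $E_{b,l}$ with $l\ge1$, Lemma 4(b) shows that it has a smaller criterion than every model with $\Lambda_{l-1}<N_q\le\Lambda_l$. On $E_{b,\bar l}$, Lemma 4(c) gives the same conclusion for models with $N_q>\Lambda_{\bar l}$. Therefore

$$
l_b\le\bar l\quad\Longrightarrow\quad N_{\hat q_b}\le\Lambda_{l_b}.
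$$

If $l_b=0$, Lemma 4(b) and (A.7) also give

$$
\Gamma_{\rho_b}(\hat q_b)\le\min_q\Gamma_{\rho_b}(q)+\epsilon^4\xi.\tag{A.10}
$$

**Step 2: frequency weights.** Put $q_b=\hat q_b$ if $l_b=0$, and $q_b=q_{\rho_b}$ otherwise. Let $\check\omega$ be the frequency vector of the $q_b$. It is supported on $\{q:N_q\le\Lambda_0\}$, and Lemma 1 gives $R(\check\omega)\le(1+C\epsilon)\kappa\xi$.

By Lemmas 4(a) and 5(c) and by (A.7),

$$
E\big(1_{\mathcal D}\|\hat v_{\hat q_b}-\hat v_{q_b}\|\big)\lesssim\sum_{l<\bar l}p_l\sqrt{\Lambda_{l+1}}+p_{\bar l}\sqrt n\lesssim\Delta^{5/12}\sqrt\xi.\tag{A.11}
$$

Averaging over $b$ and using (A.9), we obtain

$$
\|\hat v(\hat\omega)-z(\check\omega)\|=o_p(\sqrt\xi),\qquad\|z(\check\omega)\|^2=R(\check\omega)+o_p(\xi).\tag{A.12}
$$

Hence $\|\hat v(\hat\omega)\|^2\le\{1+o_p(1)\}\kappa\xi$. Condition (C.4) implies $\kappa\le1/\epsilon$, so $\kappa\xi=o(\Lambda_0)$. Lemma 3 at scale $\Lambda_0$ now gives the bound for $L_n(\hat\omega)$.

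**Step 3: bagging.** Let $\tilde v=\sqrt n(\tilde\theta-\theta_M)$. Let $c^b$ be the weight vector of resample $b$, and put

$$
h_b=1(l_b=0)\,P_{q_b}g_{c^b-1}.
$$

If $l_b\le\bar l$, the selected bootstrap fit is not truncated and has local norm $\lesssim\sqrt{\Lambda_{l_b}}$. In every case, its truncated version has local norm $\lesssim\sqrt n$. The argument for (A.11), together with Lemma 4(a), therefore gives

$$
\Big\|\tilde v-z(\check\omega)-\frac1B\sum_bh_b\Big\|=o_p(\sqrt\xi).\tag{A.13}
$$

By (A.10), $(1-\rho_b)V_{q_b}\le5\xi$. Lemma 2(a) then yields $\|h_b\|^2\le C\xi/\{\rho_b(1-\rho_b)\}$.

For $a\ne b$, the inner product $h_a'h_b$ is either zero or equal to

$$
\tfrac14\big(\|P_qg_{c^a+c^b-2}\|^2-\|P_qg_{c^a-c^b}\|^2\big),\qquad q=q_a\wedge q_b .
$$

The two corresponding values of $\sigma_c^2$ differ by $4n^{-1}\sum_i(c_i^a-1)(c_i^b-1)$. This quantity has mean zero and variance $\lesssim1/n$. Conditioning on both sets of counts and applying Lemma 2(a), we find $|h_a'h_b|\lesssim\delta_0\Lambda_0$ except with probability $\lesssim p_0$. Also $|h_a'h_b|\lesssim\xi$ always. Consequently

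$$
E\Big\|\frac1B\sum_bh_b\Big\|^2\le\frac{C\xi}{B^2}\sum_b\frac1{\rho_b(1-\rho_b)}+o(\xi)=o(\xi).
$$

The bound for $L_n(\tilde\theta)$ follows as in Step 2. ∎

**Proof of Corollary 1.** Put $\tau=\max\{m_0/n,1/(2B)\}$, and note that $n\tau\to\infty$. In Algorithm 1, $\rho_1=\tau+O(1/n)$ and $\rho_B=1-\tau+O(1/n)$. For $\rho_1\le s<\rho_B$ we have $|G(s)-s|\le\tau+1/n$. Outside this interval, $G$ equals zero or one. It follows that

$$
\kappa\le\frac{1+o(1)}{1-\tau}=\frac{2B}{2B-1}+o(1).
$$

Moreover, $B^{-2}\sum_b\{\rho_b(1-\rho_b)\}^{-1}\le C(1+\log B)/B$. Apply Theorems 2 and 3. ∎

**Proof of Theorem 4.** On each interval where $G$ is constant, the ratio in (1) is convex in $s$. Hence there is an atom $s\in[\epsilon,1-\epsilon]$ of $G$ such that

$$
\kappa=1+\frac{\gamma^2}{s(1-s)},\qquad\gamma=\max\{G(s)-s,\ s-G(s-)\}.
$$

Put $s_*=s+\epsilon^2$ if $\gamma=G(s)-s$, and $s_*=s-\epsilon^2$ otherwise. When all $m_b=n$, take instead $s=\gamma=1-\epsilon$ and $s_*=s-\epsilon^2$. In that case $1+\gamma^2/\{s(1-s)\}=1/\epsilon$.

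Let $x$ consist of $K=\lceil\sqrt n\rceil+1$ independent random signs, and let $x^{(2)}$ be its second coordinate. Take

$$
y=\vartheta x^{(2)}+e,\qquad n\vartheta^2=(K-1)(1-s_*)/s_*,
$$

where $e\sim N(0,1)$ is independent of $x$. Use $\ell(y,\eta)=(y-\eta)^2/2$, $k_1=1$ and $k_2=K$. Then $V_q=k_q$ and $L_n(v)=\|v\|^2$. With $d=(K-1)/s_*$,

$$
R(\omega)=1+d\{s_*(1-s_*)+(\omega_1-s_*)^2\},\qquad \Gamma_\rho(2)-\Gamma_\rho(1)=d(s_*-\rho).
$$

Thus $\xi=n^{1/2-o(1)}$, and the stated conditions hold with $\Delta=n^{-1/3}$. Both models have $N_q\le\Lambda_0$, so (A.9) gives $L_n(\omega^0)/\xi\to1$ in probability.

Relations (A.10)–(A.13) apply. Their derivation used $\rho_b\le1-\epsilon$ only to exclude models with $N_q>\Lambda_0$. In this example they therefore also hold for $\rho_b=1$, with $q_{\rho_b}=2$.

Since $d\epsilon^2>\epsilon^4\xi$, we have $q_b=q_{\rho_b}$ whenever $|\rho_b-s_*|\ge\epsilon^2$. It follows that $\check\omega_1\ge G(s)$ if $s_*>s$, and $\check\omega_1\le G(s-)$ if $s_*<s$. In both cases $|\check\omega_1-s_*|\ge\gamma-\epsilon^2$. As $s(1-s)\ge\epsilon/2$,

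$$
R(\check\omega)\ge\{1-o(1)\}\Big\{1+\frac{\gamma^2}{s(1-s)}\Big\}\xi .
$$

With (A.12), this proves the assertion for $\hat\omega$.

For bagging, note that $\sigma_c^2=1+\sigma_{c-1}^2$ for $c=c^b$. On $E_{b,0}$, Lemma 2(a) gives

$$
2|g'P_qg_{c-1}|=\big|\|P_qg_c\|^2-\|P_qg\|^2-\|P_qg_{c-1}\|^2\big|\lesssim\delta_0\Lambda_0 ,
$$

and Lemma 2(b) gives

$$
|\beta_r'P_qg_{c-1}|=|(\beta_r-\beta_{q\vee r})'g_{c-1}|\lesssim\delta_0\Lambda_0 .
$$

Hence $z(\check\omega)'h_b=o(\xi)$ uniformly in $b$, and

$$
\Big\|z(\check\omega)+\frac1B\sum_bh_b\Big\|^2\ge\|z(\check\omega)\|^2-o(\xi).
$$

The assertion for $\tilde\theta$ follows from (A.12) and (A.13). ∎
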